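\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defin}[remark]{Definition}
\newtheorem{ex}[remark]{Example}
\theoremstyle{plain}
\newtheorem{teo}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\psip}{\psi_+}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}
\title[Fibering locally conformal calibrated $G_2$-manifolds]
{A short proof of the fibration theorem for locally conformal calibrated
$G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fern\'andez, Fino and Raffero: a compact
locally conformal calibrated $G_2$-manifold whose Lee vector field preserves
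the $G_2$-structure fibers over $S^1$ with coupled $\SU(3)$-manifolds as
fibers, and it carries a locally conformal calibrated $G_2$-structure whose Lee
form has integral periods. Both assertions are obtained by replacing one
covector in an adapted basis. Moreover, the argument shows that the monodromy
can be chosen to preserve the coupled structure.
\end{abstract}

\maketitle

\section{Introduction}
A 3-form $\f$ on a 7-manifold $M$ is a \emph{$G_2$-structure} when every
cotangent space has a basis $\{e^1,\ldots,e^7\}$, called \emph{adapted}, in
which
\begin{equation}\label{G2}
\f=\left(e^{12}+e^{34}+e^{56}\right)\W e^7+e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
Such a form determines a Riemannian metric $g_\f$, for which all adapted bases
are orthonormal. The structure is \emph{locally conformal calibrated} if
$$
d\f=-\theta\W\f,
$$
where $\theta$, the \emph{Lee form}, is a closed 1-form without zeros. The
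$g_\f$-dual $X=\theta^\#$ of $\theta$ is the \emph{Lee vector field}.

Several locally conformal geometries lead to fibrations over the circle.
Ivanov, Parton and Piccinni \cite{IPP} described compact locally conformal
parallel $G_2$-manifolds as bundles over $S^1$ with nearly K\"ahler fibers. For
compact locally conformal symplectic manifolds of the first kind, Banyaga
\cite{Banyaga} found a fibration with contact fibers (see also \cite{BK,BM}).

In \cite[Theorem 6.4]{FFR}, Fern\'andez, Fino and Raffero treated compact
locally conformal calibrated $G_2$-manifolds with $\Lie_X\f=0$. Their theorem
says that such a manifold fibers over $S^1$, that $\omega=i_X\f$ and $d\omega$
induce a coupled $\SU(3)$-structure on every fiber, and that there is a locally
conformal calibrated $G_2$-structure $\hat\f$ whose Lee form $\hat\theta$ has
integral periods. The result is recalled in \cite[Section 4]{BR} and
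\cite[Theorem 3.27]{FFR2}.

The only proof known to us is the one in \cite{FFR}, and it is perturbative.
The coupled structure is first built on the leaves of $\ker\theta$. Tischler's
method \cite{Tischler} then gives a fibration whose fibers are almost tangent
to the leaves, and the structure is carried from leaves to fibers by means of
normal coordinates. Finally, $\hat\f$ is shown to be a $G_2$-structure using
two lemmas on norms, an estimate of $\hat\f-\f$, and the openness of the set of
positive 3-forms.

We show that the leaves, the transfer and the estimates can all be dispensed
with. In an adapted basis with $e^7$ proportional to $\theta$, neither $\omega$
nor $d\omega$ involves $e^7$. One may therefore replace $e^7$ by \emph{any}
covector which is nonzero on $X$, whether or not it is close to $\theta$, and
read off both parts of the theorem in the new basis.

The ingredients are known. The identity \eqref{cartan} below, the constancy of
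$|X|$ and the formula for $\hat\f$ come from \cite{FFR}, and deducing the
constancy from $\Lie_X\theta=0$ follows \cite[Section 4]{BR}. The
$\SU(3)$-structure transverse to an infinitesimal automorphism of $\f$ is
familiar from circle reductions \cite{AS}. Lemma \ref{tischler} is Tischler's
argument. What we add is the observation that this transverse structure
consists exactly of $\omega$ and $d\omega$ as forms on $M$, so that
transversality to $X$ can take the place of approximation.

In Section \ref{prelim}, we list the three classical facts that we use. In
Section \ref{main}, we prove the theorem (Theorem \ref{thm}) without assuming
any result of \cite{FFR}, and we deduce that $M$ is the mapping torus of an
automorphism of the coupled structure.

\section{Preliminaries}\label{prelim}
Manifolds are smooth and have no boundary. We write $S^1=\R/\Z$, with standard
1-form $dt$, and we denote by $\{e_i\}$ the basis dual to $\{e^i\}$.

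\begin{defin}
An \emph{$\SU(3)$-structure} on a 6-manifold is a pair $(\sigma,\psip)$ of
smooth forms such that every cotangent space has a basis in which
\begin{equation}\label{SU3}
\sigma=e^{12}+e^{34}+e^{56},\qquad \psip=e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
It is \emph{coupled} if $d\sigma=c\,\psip$ for a real constant $c\neq0$.
\end{defin}

The \emph{periods} of a closed 1-form on a connected manifold are its integrals
over loops. They form a subgroup of $\R$. We shall use the following standard
results.
\begin{itemize}
\item[(a)] The group $G_2\subset{\rm SO}(7)$, that is, the stabilizer of
\eqref{G2}, is transitive on the unit sphere \cite[Section 2]{Bryant}.
Equivalently, every unit tangent vector is the vector $e_7$ of some adapted
basis.
\item[(b)] (de Rham) If $M$ is compact, then $H^1_{dR}(M)$ has a finite basis
represented by closed 1-forms with integral periods.
\item[(c)] (Ehresmann) A submersion from a compact manifold to a connected
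manifold is a fiber bundle.
\end{itemize}

\section{The fibration over $S^1$}\label{main}
We first put $\omega$ and $d\omega$ in normal form. The identities below hold
on the whole of $T_pM$, and not only on $\ker\theta_p$.

\begin{lemma}\label{normal}
Let $(M,\f)$ be a connected locally conformal calibrated $G_2$-manifold whose
Lee vector field $X$ satisfies $\Lie_X\f=0$, and let $\omega=i_X\f$. Then
$c=|X|$ is a positive constant and, at every $p\in M$, the annihilator of $X_p$
in $T_p^*M$ has a basis $\{e^1,\ldots,e^6\}$ such that
\begin{equation}\label{nf}
c^{-1}\omega=e^{12}+e^{34}+e^{56},\qquad
c^{-2}d\omega=e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
\end{lemma}

\begin{proof}
The local flow of $X$ preserves $X$ and $\f$, hence also $g_\f$ and
$\theta=g_\f(X,\cdot)$. As $\theta$ is closed, $0=\Lie_X\theta=d|X|^2$. So $c$
is constant, and it is positive because $\theta\neq0$. By Cartan's formula,
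\begin{equation}\label{cartan}
d\omega=-i_Xd\f=i_X(\theta\W\f)=c^2\f-\theta\W\omega.
\end{equation}
By (a), there is an adapted basis at $p$ with $X_p=c\,e_7$, and hence
$\theta_p=c\,e^7$. Contracting \eqref{G2} with $X_p$ gives the first identity
in \eqref{nf}. Substituting it and \eqref{G2} into \eqref{cartan} gives the
second.
\end{proof}

Next, we give Tischler's argument \cite{Tischler} in the form that we need.

\begin{lemma}\label{tischler}
Let $M$ be a compact, connected manifold with a vector field $X$ and a closed
1-form $\theta$ such that $\theta(X)>0$. Then there is a fiber bundle
$\pi\colon M\to S^1$ with connected fibers such that $\hat\theta=\pi^*dt$ has
integral periods and $\hat\theta(X)>0$.
\end{lemma}

\begin{proof}
By (b), we can write $\theta=df+\sum_j a_j\alpha_j$, where $a_j\in\R$ and the
$\alpha_j$ are finitely many closed 1-forms with integral periods. For $q>0$,
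the closed form $\hat\theta=q\,df+\sum_j\lfloor qa_j\rfloor\alpha_j$ has
integral periods, and
$$
\hat\theta(X)\geq q\,\theta(X)-\sum_j|\alpha_j(X)|.
$$
By compactness, we can fix $q$ so that the right-hand side is everywhere
positive. Then $\hat\theta$ has no zeros, so it is not exact. After dividing it
by a positive integer, we may assume that its group of periods is $\Z$. The map
$\pi(p)=\int_{p_0}^p\hat\theta \bmod \Z$ satisfies $\pi^*dt=\hat\theta$, so it
is a submersion and, by (c), a fiber bundle. It is surjective on fundamental
groups, so its fibers are connected.
\end{proof}

We are ready to prove the theorem of Fern\'andez, Fino and Raffero.

\begin{teo}[{\cite[Theorem 6.4]{FFR}}]\label{thm}
Let $(M,\f)$ be a compact, connected locally conformal calibrated
$G_2$-manifold whose Lee vector field $X$ satisfies $\Lie_X\f=0$. Put
$\omega=i_X\f$ and let $c$ be the constant $|X|$. Then
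\begin{enumerate}
\item $M$ is a fiber bundle over $S^1$, and the pair $(\omega,d\omega)$,
normalized as $(c^{-1}\omega,c^{-2}d\omega)$, restricts to a coupled
$\SU(3)$-structure on every fiber;
\item there is a locally conformal calibrated $G_2$-structure $\hat\f$ on $M$
with $d\hat\f=-\hat\theta\W\hat\f$, where $\hat\theta$ has integral periods.
\end{enumerate}
\end{teo}

\begin{proof}
Since $\theta(X)=c^2>0$, we can take $\pi$ and $\hat\theta=\pi^*dt$ as in Lemma
\ref{tischler}. Fix $p\in M$ and take $e^1,\ldots,e^6$ as in Lemma
\ref{normal}. These covectors form a basis of the annihilator of $X_p$, while
$\hat\theta_p(X_p)\neq0$. Hence
\begin{equation}\label{basis}
\{e^1,\ldots,e^6,\,c^{-1}\hat\theta_p\}\quad\text{is a basis of }T_p^*M.
\end{equation}

(1) The fiber $N$ through $p$ has $T_pN=\ker\hat\theta_p$. By \eqref{basis},
the covectors $e^1,\ldots,e^6$ restrict to a basis of $T_p^*N$. By \eqref{nf},
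the forms $\sigma=c^{-1}\omega|_N$ and $\psip=c^{-2}d\omega|_N$ are given by
\eqref{SU3} in this basis. As $p$ is arbitrary, they define an
$\SU(3)$-structure, and $d\sigma=c\,\psip$ because $d$ commutes with
restriction.

(2) Let $\hat\f=c^{-2}(d\omega+\hat\theta\W\omega)$. By \eqref{nf}, $\hat\f_p$
is given by \eqref{G2} in the basis \eqref{basis}, so $\hat\f$ is a
$G_2$-structure. The form $\hat\theta$ is closed, has no zeros and has integral
periods, and $d\hat\f=-c^{-2}\hat\theta\W d\omega=-\hat\theta\W\hat\f$.
\end{proof}

\begin{remark}
In \cite{FFR}, the pair in (1) is written $(\omega,d\omega)$, and $|X|=1$ is
assumed in the course of the proof. This is the case $c=1$ above. It can always
be reached by passing from $\f$ to $c^3\f$, which has metric $c^2g_\f$, Lee
form $\theta$ and unit Lee vector field $c^{-2}X$. If $c\neq1$, some constant
factor is unavoidable: for $a,b>0$ and an $\SU(3)$-structure $(\sigma,\psip)$,
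the pair $(a\sigma,b\psip)$ is normalized as in \eqref{SU3} only when
$a^3=b^2$.
\end{remark}

\begin{remark}
The same normal form identifies the monodromy, by the flow argument used for
contact fibers in \cite[Section 3]{BK} and \cite{BM}. Let $Y=X/\hat\theta(X)$
and let $\Phi_t$ be its flow. By \eqref{nf}, we have $i_Y\omega=0$ and
$i_Yd\omega=0$, so $\Phi_t^*\omega=\omega$. Since $\hat\theta(Y)=1$, we also
have $\pi\circ\Phi_t=\pi+t$. Thus, for $N=\pi^{-1}(0)$, the map
$\nu=\Phi_{-1}|_N$ is an automorphism of the coupled structure on $N$, and
$(p,t)\mapsto\Phi_t(p)$ induces a diffeomorphism from the mapping torus
$$
N_\nu=(N\times\R)\big/\big((p,t)\sim(\nu(p),t+1)\big)
$$
onto $M$. The remark following \cite[Theorem 6.4]{FFR} warns that the gluing
map need not preserve the coupled structure. We see that it can always be
chosen to do so. In particular, $M$ is one of the mapping tori considered in
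\cite[Proposition 3.1]{FFR}.
\end{remark}

We end with an example in which $\theta$ has to be replaced, and in which the
replacement may be far from $\theta$.

\begin{ex}
Let $N$ be a compact, connected 6-manifold with $b_1(N)>0$ and a coupled
$\SU(3)$-structure scaled so that $d\sigma=\psip$, for instance the Iwasawa
manifold \cite[Section 3]{FFR}. Choose a closed 1-form $\beta$ on $N$ with an
irrational period. On $N\times S^1$, put $\theta=dt+\beta$ and
$\f=d\sigma+\theta\W\sigma$. Appending $\theta$ to a basis as in \eqref{SU3}
gives an adapted basis with $e_7=\partial_t$. Hence $\f$ is locally conformal
calibrated with Lee form $\theta$, and $X=\partial_t$ preserves it. No nonzero
constant multiple of $\theta$ has integral periods. However large $\beta$ is,
the proof of Theorem \ref{thm} applies with $\hat\theta=dt$, and it returns
$(\sigma,\psip)$ on every fiber.
\end{ex}

\end{document}
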